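\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inc}{inc}
\newcommand{\Sn}[1]{\mathfrak{S}_{#1}}
\newcommand{\gen}{\mathcal{G}_h}
\newcommand{\hpat}[1]{{#1}_h}

\begin{document}

\title[The pattern criterion for Hessenberg Schubert varieties]{A short proof of the pattern avoidance criterion for Hessenberg Schubert varieties}
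\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The torus fixed points of a Hessenberg Schubert variety of type $A$ induce a subgraph of the GKM graph of the ambient regular semisimple Hessenberg variety. Cho, Huh, and Park proved that this subgraph is regular exactly when the indexing permutation avoids ten patterns that depend on the Hessenberg function, and that seven patterns suffice for admissible permutations.

We give a short proof of both statements, in which each direction comes from deleting one entry of the permutation. An inequality between rank functions reduces irregularity to a table of five small cases. Regularity follows by induction, because an automorphism of the graph moves every vertex to one that shares a chosen entry with the indexing permutation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B$ and $B^-$ be the groups of upper and lower triangular matrices in $\GL_n(\mathbb C)$, and let $T=B\cap B^-$. A permutation $w\in\Sn n$ determines the cell $\Omega_w^\circ=B^-wB/B$ of the flag variety and its closure, the opposite Schubert variety $\Omega_w$. The $T$-fixed points of $\Omega_w$ form the Bruhat interval $[w,w_0]$, where $w_0$ is the longest permutation. By work of Lakshmibai and Sandhya \cite{LSa} and of Carrell and Peterson \cite{Carrell}, three conditions are equivalent: $\Omega_w$ is smooth, the Bruhat graph on $[w,w_0]$ is regular, and $w$ avoids $2143$ and $1324$.

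Now let $h\colon[n]\to[n]$ be a \emph{Hessenberg function}, that is, a nondecreasing function with $h(i)\ge i$, and let $S$ be a diagonal matrix with distinct eigenvalues. The regular semisimple Hessenberg variety $\Hess(S,h)$ of De Mari, Procesi, and Shayman \cite{DPS} consists of the flags $V_\bullet$ with $SV_i\subseteq V_{h(i)}$ for all $i$. The closure $\Omega_{w,h}$ of $\Omega_w^\circ\cap\Hess(S,h)$ is a \emph{Hessenberg Schubert variety}. Its $T$-fixed points induce a subgraph $\Gamma_{w,h}$ of the GKM graph of $\Hess(S,h)$. They were determined by Cho, Hong, and Lee \cite{CHL,CHL2} and by Harada and Precup \cite{HP}, and they form the whole interval $[w,w_0]$ when $w$ lies in the set
\[
\gen\coloneqq\{w\in\Sn n\mid b\le h(a)\text{ whenever }w(b)=w(a)+1\}
\]
of \emph{admissible} permutations.

The purpose of this paper is to give a short proof of the following theorem of Cho, Huh, and Park \cite{CHP}. The patterns are recalled in Definition~\ref{def:patterns}.

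\begin{thmx}[Theorem~\ref{thm:main}]\label{thmx:main}
Let $h$ be a Hessenberg function on $[n]$, and put
\[
\mathcal A\coloneqq\{\hpat{2143},\hpat{1324},\hpat{1243},\hpat{2134},\hpat{1423},\hpat{2314}\},\quad
\mathcal B\coloneqq\{\hpat{25314},\hpat{24315},\hpat{14325},\hpat{15324}\}.
\]
\begin{enumerate}
\item If $w\in\gen$, then $\Gamma_{w,h}$ is regular if and only if $w$ avoids $\mathcal A\cup\{\hpat{2413}\}$.
\item If $w\in\Sn n$, then $\Gamma_{w,h}$ is regular if and only if $w$ avoids $\mathcal A\cup\mathcal B$.
\end{enumerate}
\end{thmx}

Hong, Lee, and Park \cite{HLP} showed that regularity of $\Gamma_{w,h}$ implies smoothness of $\Omega_{w,h}$, so the theorem gives a combinatorial sufficient condition for smoothness.

The only earlier proof that we know is the original one. It introduces an $h$-Bruhat order and constructs injections between the edge sets at neighboring vertices. For each of seven patterns it exhibits an injection that is not surjective. For the converse it follows the injections along a chain from $w$ to a permutation $\overline w$, counts edges at $\overline w$ and at $w_0$, and shows by a long case analysis that $\overline w$ inherits pattern avoidance from $w$. Further arguments then handle the patterns of length five.

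Our proof needs none of these steps. We consider the graph $\Delta_{w,h}$ induced on $[w,w_0]$ for \emph{every} $w$, admissible or not, so that we are free to delete entries of $w$. Let $\varepsilon(w,h)$ be the largest degree in $\Delta_{w,h}$ minus the degree of the vertex $w$, and let $(w_J,h_J)$ be the restriction of $(w,h)$ to a set $J$ of positions.

\begin{thmx}[Theorem~\ref{thm:excess}]\label{thmx:excess}
For every $w\in\Sn n$ and every nonempty $J\subseteq[n]$, we have $\varepsilon(w,h)\ge\varepsilon(w_J,h_J)$.
\end{thmx}

This reduces the necessity of all eleven patterns to five computations in $\Sn3$ and $\Sn4$. For sufficiency we delete either the first entry or the largest entry of $w$. Pattern avoidance is inherited automatically, and automorphisms of the graph account for all of its vertices at once.

Several ingredients have precedents. Deleting a common entry of two permutations and studying the difference of their rank functions are standard tools for Schubert varieties \cite{Bil,BW}, and Theorem~\ref{thmx:excess} is in the spirit of the pattern inequalities of Billey and Braden \cite{BBr}. For $h=(n,\dots,n)$, the alternative in Proposition~\ref{prop:alternative} is the one behind Gasharov's factorization of Poincar\'e polynomials \cite{Gas}, and our induction is a graph version of the fiber bundle structures of Ryan \cite{Ryan} and Wolper \cite{Wol}. For general $h$, Section~\ref{sec:structure} is a counterpart of the lemmas on well-aligned, bottom-packed, and right-packed permutations in \cite[Section~4]{CHP}. We use no result of \cite{CHP}, nor the classical smoothness criterion. The only inputs are textbook facts about the Bruhat order and the description of the vertex set of $\Gamma_{w,h}$.

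Section~\ref{sec:prelim} collects these inputs and the definitions. Section~\ref{sec:deletion} proves Theorem~\ref{thmx:excess} and deduces that the patterns force irregularity. Section~\ref{sec:regular} proves the converse and completes the proof of Theorem~\ref{thmx:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bruhat order}

For integers $a$ and $b$ we write $[a,b]=\{a,a+1,\dots,b\}$ and $[b]=[1,b]$. Let $t_{ij}$ be the transposition of $i$ and $j$, so that $ut_{ij}$ is obtained from $u$ by exchanging the entries in positions $i$ and $j$. For $u\in\Sn n$ and $0\le x,z\le n$, put
\[
r_u(x,z)\coloneqq|\{i\in[x]\mid u(i)\le z\}|.
\]

\begin{proposition}[{\cite[Chapter~2]{BB}}]\label{prop:Bruhat}
The Bruhat order $\preceq$ on $\Sn n$ has the following properties.
\begin{enumerate}
\item We have $u\succeq w$ if and only if $r_u(x,z)\le r_w(x,z)$ for all $x$ and $z$. In particular, for $i<j$ we have $ut_{ij}\succ u$ if and only if $u(i)<u(j)$.
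\item \textup{(Lifting property.)} Let $s$ be an adjacent transposition. If $sw\succ w$, then $[w,w_0]$ is stable under left multiplication by $s$. If $ws\succ w$, then it is stable under right multiplication by $s$.
\item The map $u\mapsto w_0uw_0$ preserves the order.
\end{enumerate}
\end{proposition}

\subsection{Hessenberg functions and their graphs}

For positions $i<j$, write $i\sim j$ and $j\sim i$ if $j\le h(i)$. This defines the \emph{incomparability graph} $\inc(h)$ on $[n]$. The graphs that arise in this way are those in which $i<j<k$ and $i\sim k$ imply $i\sim j\sim k$. This class is closed under reversing the order of the vertices and under taking induced subgraphs.

For a nonempty $J\subseteq[n]$, let $h_J$ be the Hessenberg function of the subgraph of $\inc(h)$ induced on $J$, relabeled increasingly. Let $w_J\in\Sn{|J|}$ be the permutation whose entries are in the same relative order as the entries of $w$ in the positions $J$.

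The GKM graph $\Gamma_h$ of $\Hess(S,h)$ has vertex set $\Sn n$ and edges $\{u,ut_{ij}\}$ for $i\sim j$; see \cite{Tym}. Left multiplication by any permutation is an automorphism of $\Gamma_h$. By definition, $\Gamma_{w,h}$ is the subgraph of $\Gamma_h$ induced on $\Omega_{w,h}^T$.

\begin{proposition}[\cite{CHL,CHL2,HP}]\label{prop:fixed}
For each $w\in\Sn n$ there is a unique $\widetilde w\in\gen$ such that
\begin{equation}\label{eq:tilde}
\widetilde w(i)<\widetilde w(j)\iff w(i)<w(j)\qquad\text{for all }i\sim j.
\end{equation}
Moreover, $\Omega_{w,h}^T=w\widetilde w^{-1}[\widetilde w,w_0]$.
\end{proposition}

For any $w\in\Sn n$, let $\Delta_{w,h}$ be the subgraph of $\Gamma_h$ induced on $[w,w_0]$, and let $\deg_{w,h}$ denote the degree in this graph. Proposition~\ref{prop:fixed} gives
\begin{equation}\label{eq:iso}
\Gamma_{w,h}\cong\Delta_{\widetilde w,h},
\end{equation}
where $\widetilde w=w$ if $w\in\gen$. No further geometry enters the proof.

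\subsection{Associated patterns}

\begin{definition}[\cite{CHP}]\label{def:patterns}
A permutation $w$ \emph{contains} one of the following patterns if some positions $i<j<k<\ell$ satisfy the conditions in its row.
\[
\begin{array}{cll}
\toprule
\text{pattern}&\text{values}&\text{positions}\\
\midrule
\hpat{2143}&w(j)<w(i)<w(\ell)<w(k)&\ell\le h(i)\\
\hpat{1324}&w(i)<w(k)<w(j)<w(\ell)&k\le h(i),\ \ell\le h(j)\\
\hpat{1243}&w(i)<w(j)<w(\ell)<w(k)&j\le h(i)<\ell\le h(j)\\
\hpat{2134}&w(j)<w(i)<w(k)<w(\ell)&k\le h(i)<\ell\le h(k)\\
\hpat{1423}&w(i)<w(k)<w(\ell)<w(j)&k\le h(i)<\ell\le h(j)\\
\hpat{2314}&w(k)<w(i)<w(j)<w(\ell)&k\le h(i)<\ell\le h(j)\\
\hpat{2413}&w(k)<w(i)<w(\ell)<w(j)&j\le h(i)<k\le h(j)<\ell\le h(k)\\
\bottomrule
\end{array}
\]
For $\pi\in\{25314,24315,14325,15324\}$, it contains $\hpat{\pi}$ if $w_{\{i,j,k,\ell,m\}}=\pi$ for some positions
\[
i<j<k\le h(i)<\ell\le h(j)<m\le h(k).
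\]
It \emph{avoids} a set of patterns if it contains none of them.
\end{definition}

Each condition on the positions says that certain pairs are, or are not, edges of $\inc(h)$. Hence every pattern avoided by $(w,h)$ is also avoided by $(w_J,h_J)$.

\section{Deletion of an entry and the graphs \texorpdfstring{$\Delta_{w,h}$}{Delta(w,h)}}\label{sec:deletion}

In this section $w\in\Sn n$ is arbitrary. We first compare degrees before and after deleting an entry, and then apply the comparison to the patterns.

\subsection{Degrees under deletion}

Let $n\ge2$ and fix a position $c$. Write $u'$ and $h'$ for the restrictions of $u$ and $h$ to $[n]\setminus\{c\}$. For $u\succeq w$, put
\[
N_c(u)\coloneqq|\{j\mid j\sim c,\ ut_{cj}\succeq w\}|.
\]

\begin{lemma}\label{lem:delete}
The map $u\mapsto u'$ is a bijection from $\{u\succeq w\mid u(c)=w(c)\}$ onto the vertex set of $\Delta_{w',h'}$. For every such $u$,
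\[
\deg_{w,h}(u)=\deg_{w',h'}(u')+N_c(u).
\]
\end{lemma}

\begin{proof}
Suppose that $u(c)=w(c)$. The common entry contributes equally to $r_u$ and $r_w$, so the arrays $r_w-r_u$ and $r_{w'}-r_{u'}$ take the same set of values. Thus $u\succeq w$ if and only if $u'\succeq w'$, which gives the bijection. The same equivalence for $ut_{ij}$ with $i,j\ne c$ matches the edges at $u'$ with the edges at $u$ that do not move position $c$.
\end{proof}

\begin{lemma}\label{lem:inequality}
If $u\succeq w$ and $u(c)=w(c)$, then $N_c(u)\ge N_c(w)$.
\end{lemma}

\begin{proof}
Put $y=w(c)$, and call $j$ \emph{blocked} if $ut_{cj}\not\succeq w$. We show that
\begin{equation}\label{eq:blocked}
|\{j\in[c+1,h(c)]\mid j\text{ is blocked}\}|\le|\{j\in[c+1,h(c)]\mid w(j)<y\}|.
\end{equation}
The right side counts the blocked positions in $[c+1,h(c)]$ when $u=w$. Conjugating by $w_0$ and reversing $\inc(h)$ gives the same comparison for the neighbors of $c$ on its left, so \eqref{eq:blocked} implies the lemma.

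Call a pair $(x,z)$ \emph{tight} if $r_u(x,z)=r_w(x,z)$. For $j>c$, let $z_j$ be the largest $z<y$ such that $(x,z)$ is tight for some $x\in[c,j-1]$. It exists because $(c,0)$ is tight, and it is nondecreasing in $j$.

If $j>c$ is blocked, then $u(j)<y$. Passing from $u$ to $ut_{cj}$ raises $r_u$ by $1$ on the rectangle $[c,j-1]\times[u(j),y-1]$ and changes nothing elsewhere. This rectangle must therefore contain a tight pair, so $u(j)\le z_j$.

Cut $[c+1,h(c)]$ into maximal intervals on which $z_j$ is constant. Let $I=[x+1,x']$ be one of them, with constant value $z$. Then $(x,z)$ is tight, because either $x=c$ or $z_x<z_{x+1}=z$. Hence the number of blocked positions in $I$ is at most
\[
|\{j\in I\mid u(j)\le z\}|=r_u(x',z)-r_u(x,z)\le r_w(x',z)-r_w(x,z)=|\{j\in I\mid w(j)\le z\}|.
\]
Since $z<y$, summing over the intervals gives \eqref{eq:blocked}.
\end{proof}

Recall that $\varepsilon(w,h)=\max_{u\succeq w}\deg_{w,h}(u)-\deg_{w,h}(w)$.

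\begin{theorem}\label{thm:excess}
For every nonempty $J\subseteq[n]$, we have $\varepsilon(w,h)\ge\varepsilon(w_J,h_J)$.
\end{theorem}

\begin{proof}
It suffices to delete one position $c$. By Lemmas~\ref{lem:delete} and~\ref{lem:inequality}, each vertex $u'$ of $\Delta_{w',h'}$ comes from a vertex $u$ of $\Delta_{w,h}$ with
\[
\deg_{w,h}(u)-\deg_{w,h}(w)\ge\deg_{w',h'}(u')-\deg_{w',h'}(w').\qedhere
\]
\end{proof}

\subsection{Five obstructions to regularity}

\begin{theorem}\label{thm:irregular}
If $w\in\Sn n$ contains a pattern in $\mathcal A\cup\mathcal B\cup\{\hpat{2413}\}$, then $\Delta_{w,h}$ is not regular.
\end{theorem}

\begin{proof}
Each row of the following table gives a permutation $\pi$ in $\Sn3$ or $\Sn4$ and a condition on a Hessenberg function $g$ of the same size. The last two columns come from Proposition~\ref{prop:Bruhat}(1), with $w_0=321$ or $4321$.
\[
\begin{array}{cclll}
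\toprule
&\pi&\text{in }\inc(g)&ab\text{ with }\pi t_{ab}\succeq\pi&ab\text{ with }w_0t_{ab}\succeq\pi\\
\midrule
\mathrm{O}_1&213&1\sim2,\ 1\not\sim3&13,23&12,23\\
\mathrm{O}_2&132&2\sim3,\ 1\not\sim3&12,13&12,23\\
\mathrm{O}_3&1324&2\sim3&12,13,14,24,34&12,13,14,23,24,34\\
\mathrm{O}_4&2143&\text{all pairs adjacent}&13,14,23,24&12,13,23,24,34\\
\mathrm{O}_5&2413&2\sim3,\ 1\not\sim4&12,14,34&12,23,34\\
\bottomrule
\end{array}
\]
Counting the pairs with $a\sim b$, we find $\deg_{\pi,g}(w_0)=\deg_{\pi,g}(\pi)+1$ in every row. So $\varepsilon(\pi,g)>0$.

In the notation of Definition~\ref{def:patterns}, each pattern restricts to one of these obstructions:
\begin{itemize}
\item $\hpat{2134}$ on $\{i,j,\ell\}$ and $\hpat{2314}$ on $\{i,k,\ell\}$ give $\mathrm O_1$;
\item $\hpat{1243}$ on $\{i,k,\ell\}$ and $\hpat{1423}$ on $\{i,j,\ell\}$ give $\mathrm O_2$;
\item $\hpat{1324}$ itself, $\hpat{24315}$ and $\hpat{14325}$ on $\{i,j,k,m\}$, and $\hpat{15324}$ on $\{i,k,\ell,m\}$ give $\mathrm O_3$;
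\item $\hpat{2143}$ itself gives $\mathrm O_4$;
\item $\hpat{2413}$ itself and $\hpat{25314}$ on $\{i,j,\ell,m\}$ give $\mathrm O_5$.
\end{itemize}
Thus $\varepsilon(w,h)>0$ by Theorem~\ref{thm:excess}.
\end{proof}

\section{Regularity of the graphs \texorpdfstring{$\Gamma_{w,h}$}{Gamma(w,h)}}\label{sec:regular}

We first describe the shape of an admissible permutation that avoids $\mathcal A\cup\{\hpat{25314}\}$. The description tells us which entry to delete in the induction. Arbitrary permutations are treated at the end.

\subsection{Pattern avoiding permutations in \texorpdfstring{$\gen$}{G(h)}}\label{sec:structure}

Admissibility is used through the following observation.

\begin{lemma}\label{lem:crossing}
Let $w\in\gen$. If $i\le q<j$ and $w(i)<w(j)$, then there are positions $a$ and $b$ with
\[
a\le q<b\le h(a)\qquad\text{and}\qquad w(i)\le w(a)<w(b)\le w(j).
\]
When $q=h(i)$, we also have $i<a$ and $w(i)<w(a)$.
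\end{lemma}

\begin{proof}
List the positions of the values $w(i),w(i)+1,\dots,w(j)$. Some position $a\le q$ in the list is followed immediately by a position $b>q$, and $b\le h(a)$ since $w\in\gen$. If $q=h(i)$, then $h(a)>h(i)$. This forces $a>i$, and hence $w(a)\neq w(i)$.
\end{proof}

In the rest of this subsection, $w\in\gen$ avoids $\mathcal A\cup\{\hpat{25314}\}$. Put
\[
y\coloneqq w(1),\qquad p\coloneqq w^{-1}(n),\qquad H\coloneqq\{i\in[n]\mid w(i)\ge y\}.
\]
If $H\not\subseteq[h(1)]$, then Lemma~\ref{lem:crossing} with $i=1$ and $q=h(1)$ gives positions $a$ and $b$ with
\begin{equation}\label{eq:ab}
1<a\le h(1)<b\le h(a)\qquad\text{and}\qquad w(1)<w(a)<w(b).
\end{equation}

\begin{lemma}\label{lem:H}
The set $H$ has the following properties.
\begin{enumerate}
\item The permutation $w$ is increasing on $H\cap[p]$.
\item One of the sets $H$ and $[h(1)]$ contains the other.
\item No $c\in H$ satisfies $\max\{p,h(1)\}<c\le h(p)$.
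\end{enumerate}
\end{lemma}

\begin{proof}
(1) An inversion in $H\cap[p]$, together with the positions $1$ and $p$, would give positions $i<j<k<\ell$ with $w(i)<w(k)<w(j)<w(\ell)$. Among all such quadruples in $w$, choose one with $(k-i)+(\ell-j)$ minimal. If $k>h(i)$, then Lemma~\ref{lem:crossing} gives $a$ with $i<a<k$ and $w(i)<w(a)<w(k)$. Replacing $i$ by $a$ if $a<j$, or $k$ by $a$ if $a>j$, contradicts minimality. Likewise, if $\ell>h(j)$, we get $a$ with $j<a<\ell$ and $w(j)<w(a)<w(\ell)$, and we replace $j$ if $a<k$ and $\ell$ if $a>k$. So $k\le h(i)$ and $\ell\le h(j)$, and $w$ contains $\hpat{1324}$, a contradiction.

(2) Otherwise, take $a$ and $b$ as in \eqref{eq:ab} and $c\in[h(1)]\setminus H$. If $c<a$, then the positions $1,c,a,b$ form $\hpat{2134}$. If $c>a$, then $1,a,c,b$ form $\hpat{2314}$.

(3) Suppose that $c$ is such a position, and let $q$ be the largest position with $h(q)<c$. Then $1\le q<p<c$. Lemma~\ref{lem:crossing} with $i=1$ and $j=c$ gives $a\le q<b\le h(a)$. By the choice of $q$ we have $h(a)<c\le h(b)$. Hence $b<c$ and $w(a)<w(b)<w(c)<w(p)$. If $b<p$, then $a,b,p,c$ form $\hpat{1243}$. If $b>p$, then $a,p,b,c$ form $\hpat{1423}$.
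\end{proof}

\begin{proposition}\label{prop:alternative}
At least one of the following holds.
\begin{enumerate}
\item[(I)] The values $y,y+1,\dots,n$ appear in $w$ in increasing order.
\item[(II)] We have $w(1)<\dots<w(p)$ and $p\le h(1)$, and either $h(p)=h(1)$ or $H\subseteq[h(1)]$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $H\subseteq[p]$, then (I) holds by Lemma~\ref{lem:H}(1). Assume that $H\not\subseteq[p]$. Lemma~\ref{lem:crossing} with $i=1$ and $q=p$ gives a position $d\in H$ with $p<d\le h(p)$. By Lemma~\ref{lem:H}(3) we have $d\le h(1)$, so $p<h(1)$. If some $c<p$ were outside $H$, then $1,c,p,d$ would form $\hpat{2143}$. Therefore $[p]\subseteq H$, and $w(1)<\dots<w(p)$ by Lemma~\ref{lem:H}(1).

Suppose now that $h(1)<h(p)$ and $H\not\subseteq[h(1)]$. Take $a$ and $b$ as in \eqref{eq:ab}, and put $c=h(p)$. Lemma~\ref{lem:H}(3) shows that $c\notin H$ and that $b>h(p)$. In particular $h(a)>h(p)$, so $a>p$. Altogether,
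\[
1<p<a\le h(1)<c\le h(p)<b\le h(a),\qquad w(c)<w(1)<w(a)<w(b)<w(p).
\]
This is the pattern $\hpat{25314}$, a contradiction. Hence (II) holds.
\end{proof}

\subsection{Regularity for pattern avoiding permutations in \texorpdfstring{$\gen$}{G(h)}}

\begin{theorem}\label{thm:regular}
If $w\in\gen$ avoids $\mathcal A\cup\{\hpat{25314}\}$, then $\Delta_{w,h}$ is regular.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Keep the notation $y$, $p$, $H$. Put $c=1$ if (I) holds in Proposition~\ref{prop:alternative}, and $c=p$ otherwise. Let $(w',h')$ be obtained by deleting position $c$.

The permutation $w'$ is admissible for $h'$. Indeed, the condition $b\le h(a)$ for $a\neq b$ means that $b<a$ or $b\sim a$, so it survives restriction. Deleting the value $n$ creates no new pair of consecutive values. Deleting the value $y$ can create only the pair $y-1,y+1$, and $w^{-1}(y+1)\le h(1)\le h(w^{-1}(y-1))$. Since $w'$ avoids the same patterns, $\Delta_{w',h'}$ is regular by induction. By Lemma~\ref{lem:delete}, it now suffices to prove two claims:
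\begin{enumerate}
\item[(a)] every vertex of $\Delta_{w,h}$ is sent by some automorphism to a vertex $u$ with $u(c)=w(c)$;
\item[(b)] the number $N_c(u)$ is the same for all vertices $u$ with $u(c)=w(c)$.
\end{enumerate}

For $u\succeq w$, put $H_u=\{i\mid u(i)\ge y\}$. Then $|H_u|=|H|$, and the inequality $r_u(x,y-1)\le r_w(x,y-1)$ says that $|H_u\cap[x]|\ge|H\cap[x]|$. Hence, for all $x$,
\begin{equation}\label{eq:inherit}
[x]\subseteq H\implies[x]\subseteq H_u,\qquad H\subseteq[x]\implies H_u\subseteq[x].
\end{equation}
In particular $u(1)\ge y$. Similarly, $r_u(p,n-1)\le r_w(p,n-1)=p-1$ gives $u^{-1}(n)\le p$.

\smallskip
\textbf{Case (I), with $c=1$.} By the lifting property, left multiplication by any permutation of $[y,n]$ preserves $[w,w_0]$, so it is an automorphism of $\Delta_{w,h}$. Every vertex has first entry in $[y,n]$, and (a) follows.

If $u(1)=y$ and $j>1$, then $ut_{1j}\succeq w$ exactly when $j\in H_u$. Therefore, by Lemma~\ref{lem:H}(2) and \eqref{eq:inherit},
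\[
N_1(u)=|H_u\cap[h(1)]|-1=\min\{|H|,h(1)\}-1.
\]
This proves (b).

\smallskip
\textbf{Case (II), with $c=p$.} We first check that every edge $\{u,ut_{ij}\}$ of $\Delta_{w,h}$ with $i<j$ and $i\le p$ has $j\le h(1)$. This is clear if $h(p)=h(1)$. Otherwise $[p]\subseteq H\subseteq[h(1)]$. Then \eqref{eq:inherit} gives $i\in H_{ut_{ij}}$, which means that $j\in H_u$, and it also gives $H_u\subseteq[h(1)]$.

Consequently, two vertices $u$ and $v$ are adjacent exactly when $u^{-1}v$ belongs to
\[
\{t_{ij}\mid i\le p,\ i<j\le h(1)\}\cup\{t_{ij}\mid p<i<j\le h(i)\}.
\]
As $p\le h(1)$, this set is invariant under conjugation by the permutations of $[p]$. By the lifting property, right multiplication by these permutations preserves $[w,w_0]$, so it acts by automorphisms of $\Delta_{w,h}$. Every vertex has the value $n$ in one of its first $p$ positions, and (a) follows.

If $u(p)=n$, then $ut_{pj}\succeq w$ exactly when $j<p$. All these $j$ are neighbors of $p$, because $p\le h(1)$. Thus $N_p(u)=p-1$, which proves (b).
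\end{proof}

\begin{example}
Let $h=(3,3,4,4)$ and $w=1423$. Case (II) applies with $p=2$, since $h(2)=h(1)$. Deleting the value $4$ leaves $w'=123$ and $h'=(2,3,3)$, whose graph is a hexagon. So $\Delta_{w,h}$ is regular of degree $2+(p-1)=3$.
\end{example}

\subsection{Arbitrary permutations}

\begin{lemma}\label{lem:tilde}
A permutation $w$ avoids $\mathcal A\cup\mathcal B$ if and only if $\widetilde w$ does.
\end{lemma}

\begin{proof}
For each pattern in $\mathcal A$, the three inequalities between values in Definition~\ref{def:patterns} compare positions that are adjacent in $\inc(h)$. For positions $i<j<k<\ell<m$ as in the definition of the patterns in $\mathcal B$, one of these four patterns occurs exactly when $w(k)$ is larger than $w(i)$ and $w(\ell)$ and smaller than $w(j)$ and $w(m)$. Here $k$ is adjacent to each of $i,j,\ell,m$. By \eqref{eq:tilde}, all these comparisons have the same outcome in $w$ and in $\widetilde w$.
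\end{proof}

\begin{theorem}\label{thm:main}
For $w\in\gen$, the graph $\Gamma_{w,h}$ is regular if and only if $w$ avoids $\mathcal A\cup\{\hpat{2413}\}$. For $w\in\Sn n$, it is regular if and only if $w$ avoids $\mathcal A\cup\mathcal B$.
\end{theorem}

\begin{proof}
By \eqref{eq:iso} and Lemma~\ref{lem:tilde}, we may assume in both statements that $w\in\gen$, so that $\Gamma_{w,h}=\Delta_{w,h}$. If this graph is regular, then $w$ avoids all eleven patterns by Theorem~\ref{thm:irregular}.

Conversely, the positions $i,j,\ell,m$ of an occurrence of $\hpat{25314}$ form an occurrence of $\hpat{2413}$. So if $w$ avoids either $\mathcal A\cup\{\hpat{2413}\}$ or $\mathcal A\cup\mathcal B$, then it avoids $\mathcal A\cup\{\hpat{25314}\}$, and Theorem~\ref{thm:regular} applies.
\end{proof}

\begin{remark}
The proof also gives a shorter list. For $w\in\gen$, the graph $\Gamma_{w,h}$ is regular if and only if no restriction $(w_J,h_J)$ is one of the obstructions $\mathrm O_1,\dots,\mathrm O_5$. Indeed, an obstruction forces irregularity by Theorem~\ref{thm:excess}, while a permutation with no obstruction avoids all eleven patterns.
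\end{remark}

\end{document}
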